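\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.3cm]{geometry}

\DeclareMathOperator{\spt}{supp}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newcommand{\dd}{\,{\rm d}}
\def\R{\mathbb{R}} \def\M{\mathbb{M}}
\def\cA{\mathcal{A}} \def\cC{\mathcal{C}} \def\cN{\mathcal{N}}
\def\bu{\boldsymbol{u}} \def\bv{\boldsymbol{v}} \def\bw{\boldsymbol{w}}
\def\bz{\boldsymbol{z}} \def\bef{\boldsymbol{f}} \def\bg{\boldsymbol{g}}
\def\bn{\boldsymbol{n}} \def\bU{\boldsymbol{U}} \def\bs{\boldsymbol{\sigma}}
\def\beps{\boldsymbol{\varepsilon}}
\def\bT{\mathbf{T}} \def\bD{\mathbf{D}} \def\bB{\mathbf{B}} \def\bG{\mathbf{G}}
\def\bR{\mathbf{R}} \def\bW{\mathbf{W}} \def\bY{\mathbf{Y}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
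\numberwithin{equation}{section}

\begin{document}

\title[Integrable solutions to elliptic systems with linear growth]{A short proof of the existence of integrable solutions to nonlinear elliptic systems with linear growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a simpler proof of the theorem of Beck, Bul\'i\v{c}ek, M\'alek and S\"uli on elliptic systems whose constitutive law bounds the gradient, or the symmetric gradient, of the unknown. The variational inequality, the location and direction of the singular part of the flux, and the minimality of the flux are all derived from one inequality for the support function of the range of the law. No regularity of the edge of the Dirichlet boundary is needed.
\end{abstract}

\maketitle

\section{Setting of the problem}

\subsection{Introduction}
If a constitutive law keeps the gradient of the unknown bounded, then the energy estimate controls the associated flux only in $L^1$, and approximate fluxes may concentrate. Beck, Bul\'i\v{c}ek, M\'alek and S\"uli~\cite{BBMS} proved that, under asymptotic structure conditions on the law, such concentrations do no harm in the interior: an integrable flux solves the equation, and only the Neumann condition needs a correction. They also described the concentrated part of the flux. The purpose of this paper is to prove their theorem by a shorter and more elementary argument, built around the \emph{defect inequality}~\eqref{defect}. In this section we formulate the problems and compare the argument with earlier work.

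\subsection{Formulation of the problems}
Let $\Omega\subset\R^d$, $d\ge2$, be a bounded connected Lipschitz domain. Let $\Gamma_D$ and $\Gamma_N$ be disjoint relatively open subsets of $\partial\Omega$ whose union is dense in $\partial\Omega$. We treat two cases at once:
\[
E\bu=\nabla\bu,\quad \M=\R^{d\times N};\qquad\text{or}\qquad
E\bu=\beps(\bu)=\tfrac12(\nabla\bu+(\nabla\bu)^T),\quad N=d,\quad \M=\R^{d\times d}_{sym}.
\]
The second is the case of limiting strain elasticity. The unknowns $\bu\colon\Omega\to\R^N$ and $\bT\colon\Omega\to\M$ should satisfy
\begin{equation}\label{problem}
-\diver\bT=\bef,\quad E\bu=\bD(\bT)\ \text{ in }\Omega,\qquad \bu=\bu_0\ \text{ on }\Gamma_D,\qquad \bT\bn=\bg\ \text{ on }\Gamma_N.
\end{equation}
Here $\bD\colon\M\to\M$ is of class $\cC^1$, with derivative $\cA$. We assume that, for all $\bT,\bB\in\M$,
\begin{gather}
\bD(\bT)\cdot\bT\ge C_1|\bT|-C_0,\qquad |\bD(\bT)|\le C_2,\label{growth}\\
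h(|\bT|)|\bB|^2\le\cA(\bT)\bB\cdot\bB\le\frac{C_2|\bB|^2}{1+|\bT|},\label{mono}
\end{gather}
where $C_0\ge0$, $C_1,C_2>0$, and $h$ is positive, continuous and nonincreasing on $[0,\infty)$. In particular, $\bD$ is strictly monotone. The model case is
\begin{equation}\label{model}
\bD(\bT)=(1+|\bT|^a)^{-1/a}\,\bT,\qquad a>0.
\end{equation}

\subsection{Notation and standard facts}
We omit target spaces from the notation and sum over repeated indices. The kernel $\cN$ of $E$ consists of the constants in the first case and of the infinitesimal rigid motions in the second. We use two properties of $E$.
\begin{itemize}
\item[(E1)] Every second derivative of $\bw$ is a fixed linear combination of first derivatives of $E\bw$. For $E=\beps$ this is the identity $\partial_{jk}w_i=\partial_j\varepsilon_{ik}+\partial_k\varepsilon_{ij}-\partial_i\varepsilon_{jk}$.
\item[(E2)] (Poincar\'e, Korn; see e.g.~\cite{GS}.) If $1<p<\infty$, $\bw\in W^{1,1}(\Omega)$ and $E\bw\in L^p(\Omega)$, then $\bw\in W^{1,p}(\Omega)$. Moreover, $\|E\bw\|_p$ is an equivalent norm on $V^p\coloneqq\{\bw\in W^{1,p}(\Omega):\bw=0\text{ on }\Gamma_D\}$, where $V^p$ is taken modulo $\cN$ if $\Gamma_D=\emptyset$.
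\end{itemize}
We set
\[
X\coloneqq\{\bw\in W^{1,1}(\Omega):E\bw\in L^\infty(\Omega)\},\qquad X_D\coloneqq\{\bw\in X:\bw=0\text{ on }\Gamma_D\}.
\]
By (E2), $X\subset W^{1,p}(\Omega)\cap\cC(\overline\Omega)$ for all $p<\infty$, and $X=W^{1,\infty}(\Omega)$ if $E=\nabla$. Let $\cC^1_{\Gamma_D}(\overline\Omega)\coloneqq\cC^1(\overline\Omega)\cap X_D$. (Nothing below changes if these functions are required to vanish near $\overline{\Gamma_D}$.) As in~\cite{BBMS}, $\cC^1_0(\Gamma_N)$ is the space of their restrictions to $\Gamma_N$; we give it the quotient norm.

Functions on $\Omega$ are extended by zero. We write $M$ for the Hardy--Littlewood maximal operator, and $z^t(x)=\int z(x+ty)\omega(y)\dd y$ for the standard mollification, with $\omega$ supported in the unit ball. The quotient $\bB/|\bB|$ means $0$ if $\bB=0$. Finite $\M$-valued Radon measures form the space $\mathcal M$. For such a measure, $\bW=\bW^r+\bW^s$ is the Lebesgue decomposition and $\bW/|\bW|$ is the polar density.

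Besides (E2) and textbook analysis, we quote two results. The first is Reshetnyak's theorem \cite[Theorem~2.38]{AFP}: if $\bR_n\dd x\rightharpoonup^*\bW$ in $\mathcal M(\overline\Omega)$, if $H\colon\M\to[0,\infty)$ is convex and positively $1$-homogeneous, and if $0\le\varphi\in\cC(\overline\Omega)$, then
\begin{equation}\label{lsc}
\int_{\overline\Omega}\varphi\,H\Big(\frac{\bW}{|\bW|}\Big)\dd|\bW|\le\liminf_{n\to\infty}\int_\Omega\varphi\,H(\bR_n)\dd x.
\end{equation}
The second is a consequence of Trudinger's inequality~\cite{Tr}: if $d=2$ and $(z_n)$ is bounded in $W^{1,2}_{loc}(\Omega)$, then $(\exp|z_n|)$ is bounded in $L^p_{loc}(\Omega)$ for all $p<\infty$.

\subsection{Assumptions on the data}
We write $\ell(\bw)\coloneqq\int_\Omega\bef\cdot\bw\dd x+\int_{\Gamma_N}\bg\cdot\bw\dd S$ for the load, and assume:
\begin{itemize}
\item[(D1)] $\bef\in L^2(\Omega)$;
\item[(D2)] $\bu_0\in X$, and almost all values of $E\bu_0$ lie in a compact subset of the interior of $\bD(\M)$;
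\item[(D3)] $\bg\in L^1(\Gamma_N)$; if $\Gamma_D=\emptyset$, then $\bu_0=0$ and $\ell$ vanishes on $\cN$.
\end{itemize}

\subsection{On the concept of a solution and on earlier work}
The role of measures is most visible when $\cA$ is symmetric. Then $\bD$ is the derivative of the strictly convex function $F(\bT)\coloneqq\int_0^1\bD(s\bT)\cdot\bT\dd s$, which has linear growth. Let $F_\infty(\bB)\coloneqq\lim_{s\to\infty}F(s\bB)/s$. For $\bu_0\in\cC^1(\overline\Omega)$, the \emph{relaxed dual problem} is to minimize
\[
\mathcal J(\bW)\coloneqq\int_\Omega F(\bW^r)\dd x+\mathcal F_\infty(\bW^s)-\langle\bW,E\bu_0\rangle,\qquad
\mathcal F_\infty(\bW^s)\coloneqq\int F_\infty\Big(\frac{\bW^s}{|\bW^s|}\Big)\dd|\bW^s|,
\]
over the set
\[
\mathcal S^m\coloneqq\{\bW\in\mathcal M(\Omega\cup\overline{\Gamma_N}):\langle\bW,E\bw\rangle=\ell(\bw)\text{ for all }\bw\in\cC^1_{\Gamma_D}(\overline\Omega)\}.
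\]
The question is whether the regular part of a minimizer balances $\bef$ by itself. For the law~\eqref{model}, integrable solutions were found in~\cite{BMS} for $a<2/d$ in the periodic setting, and in~\cite{BMRS} for $a<1/d$ with Dirichlet data. The theorem of~\cite{BBMS} covers all $a>0$, mixed boundary conditions, and laws without a potential. Its method was later adapted to a Neumann problem of minimal surface type~\cite{BBG} and to evolution problems \cite{BHM,BPSS,Pa}. For Euler--Lagrange inequalities obtained by convex duality, see~\cite{KK}. We know of no other proof of the full theorem.

Three ingredients are taken from~\cite{BBMS}: the uniqueness argument; the estimate obtained by testing with $\eta^2\triangle\bu$, together with its use for higher integrability; and the two cut-off functions that exploit the Uhlenbeck structure. We merge these two functions into one truncation of the flux, whose divergence can be estimated pointwise. The other simplifications are as follows.
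\begin{enumerate}
\item In~\cite{BBMS} the approximating systems have growth exponents tending to infinity, and the limit flux is found through the biting lemma and two auxiliary sequences. We write the load as a divergence (compare~\cite{BBG}) and use the linear regularization of \cite{BHM,BPSS}. The approximate problems then live in a Hilbert space, and the fluxes converge pointwise because $\bD^{-1}$ is continuous.
\item In~\cite{BBMS} the singular part is analyzed through several defect measures, Minty's method and the convexity of $\bD(\M)$. None of these is needed here. We subtract the pointwise limit from the approximate fluxes, in the manner of Brezis and Lieb~\cite{BL}. We measure the remainder by the support function of $\bD(\M)$, which is familiar from the theory of locking materials~\cite{DS}. This gives a single inequality, into which we insert four test functions.
\item The density result \cite[Lemma~A.3]{BBMS} rests on a long case analysis near the edge of $\Gamma_D$, which is assumed to be Lipschitz. We replace it by the doubly logarithmic cut-off of Ahlfors~\cite{Ah} and the shifted mollifier of Ern and Guermond~\cite{EG}. Thus $\Gamma_D$ may be any relatively open set.
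\end{enumerate}

The theorem is stated in Section~\ref{S2}. Uniqueness is proved in Section~\ref{S3} and the other assertions in Section~\ref{S4}, using three elementary lemmas from Appendix~\ref{SA}. Appendix~\ref{SB} is not part of the proof; it contains an example concerning the wording of the theorem.

\section{Statement of the main result}\label{S2}
Let $\cA^s$ be the symmetric part of $\cA$. We assume \emph{asymptotic symmetry}:
\begin{equation}\label{sym}
|\cA(\bT)-\cA^s(\bT)|^2\le\frac{C_2\,h(|\bT|)}{1+|\bT|}\qquad\text{for all }\bT\in\M.
\end{equation}
We also assume one of two further conditions. The first is the lower bound
\begin{equation}\label{BF}
h(s)\ge\frac{C_1}{1+s^q},\qquad\text{where }q<1+\frac2d\text{ if }d\ge3,\text{ and }q\le2\text{ if }d=2.
\end{equation}
The second is \emph{asymptotic Uhlenbeck structure}: for some continuous function $g$, all $s\ge0$ and all $\bT\in\M$,
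\begin{equation}\label{U}
0\le g(s)\le C_2(1+s),\qquad |g(|\bT|)\bD(\bT)-\bT|^2\le C_2\,h(|\bT|)(1+|\bT|^3).
\end{equation}
The law~\eqref{model} satisfies~\eqref{U} with $g(s)=(1+s^a)^{1/a}$. The following statement combines Theorems~2.1 and~2.2 of~\cite{BBMS}.

\begin{Theorem}\label{main}
Assume \textup{(D1)--(D3)}, \eqref{growth}, \eqref{mono}, \eqref{sym}, and either \eqref{BF} or \eqref{U}. Then there are $\bu\in\bu_0+X_D$, $\bT\in L^1(\Omega)$, $\tilde\bg\in\cC^1_0(\Gamma_N)^*$ and a singular measure $\bT^s\in\mathcal M(\Omega\cup\overline{\Gamma_N})$ with the following properties.
\begin{itemize}
\item[(i)] $E\bu=\bD(\bT)$ almost everywhere, and
\begin{equation}\label{weak}
\int_\Omega\bT\cdot E\bw\dd x=\ell(\bw)-\langle\tilde\bg,\bw\rangle\qquad\text{for all }\bw\in\cC^1_{\Gamma_D}(\overline\Omega).
\end{equation}
In particular, $-\diver\bT=\bef$ in the sense of distributions. Moreover,
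\begin{equation}\label{VI}
\int_\Omega\bT\cdot E(\bu-\bv)\dd x\le\ell(\bu-\bv)
\end{equation}
whenever $\bv\in\bu_0+X_D$ and $E\bv=\bD(\tilde\bT)$ for some $\tilde\bT\in L^1(\Omega)$.
\item[(ii)] Property \textup{(i)} determines $\bT$ and $\tilde\bg$. It determines $\bu$ if $\Gamma_D\ne\emptyset$, and $\bu$ modulo $\cN$ otherwise.
\item[(iii)] $\langle\bT^s,E\bw\rangle=\langle\tilde\bg,\bw\rangle$ for all $\bw\in\cC^1_{\Gamma_D}(\overline\Omega)$. In particular, $\diver\bT^s=0$ in $\Omega$.
\item[(iv)] Under \eqref{BF}, $\spt|\bT^s|\subset\overline{\Gamma_N}$. Furthermore, $\bT\in L^{d(2-q)/(d-2)}_{loc}(\Omega)$ if $d\ge3$, and $\bT\in L^p_{loc}(\Omega)$ for all $p<\infty$ if $d=2$.
\item[(v)] Under \eqref{U}, $|\bT^s|$ is concentrated on $\{x\in\Omega\cup\overline{\Gamma_N}:M(|\bT|)(x)=\infty\}$, and
\begin{equation}\label{polar}
\frac{\bT^s}{|\bT^s|}=\lim_{t\to0}\frac{E\bu^t}{|E\bu^t|}=\lim_{t\to0}\Big(\frac{\bT}{|\bT|}\Big)^t\qquad\text{in }L^1(\Omega,|\bT^s|).
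\end{equation}
\item[(vi)] If $\cA$ is symmetric \textup(and $\bu_0\in\cC^1(\overline\Omega)$, as in the definition of $\mathcal J$\textup), then $\bT+\bT^s$ minimizes $\mathcal J$ over $\mathcal S^m$. Every minimizer has regular part $\bT$ and a singular part satisfying \textup{(iii)}.
\end{itemize}
\end{Theorem}

\begin{Remark}
The wording differs from that of the arXiv version of~\cite{BBMS} in three places, and each change is necessary.

(a) There, the identities for $\diver\bT$ and for $\langle\bT^s,E\bw\rangle$ are printed with the opposite sign. The signs above are forced by~\eqref{weak} and by $\bT+\bT^s\in\mathcal S^m$.

(b) If $\Gamma_D=\emptyset$, compatibility and uniqueness are stated there with the constants in place of $\cN$. This makes a difference only for $E=\beps$. Taking $\bv\in\bu+\cN$ in~\eqref{VI} shows that $\ell$ must vanish on all of $\cN$. Adding an element of $\cN$ to $\bu$ then preserves~(i).

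(c) The first part of (v) is written there as $\spt|\bT^s|\subset\{M(|\bT|)=\infty\}$. This has to be read as concentration, since it is false for the closed support; see Appendix~\ref{SB}. The argument for this assertion in \cite[Section~4.7]{BBMS} concerns interior points, while ours includes the boundary.
\end{Remark}

\section{Uniqueness}\label{S3}
Let two triples satisfy (i). Use each $\bu_i$ as the competitor $\bv$ in the inequality~\eqref{VI} for the other triple, and add. This gives
\[
\int_\Omega(\bT_1-\bT_2)\cdot(\bD(\bT_1)-\bD(\bT_2))\dd x\le0.
\]
Strict monotonicity yields $\bT_1=\bT_2$, and hence $E\bu_1=E\bu_2$. Now (ii) follows from (E2) and~\eqref{weak}.

\section{Existence}\label{S4}
The support function of the range of $\bD$ is
\[
H(\bB)\coloneqq\sup_{\bY\in\M}\bD(\bY)\cdot\bB.
\]
It is convex, positively $1$-homogeneous and $C_2$-Lipschitz. By Lemma~\ref{LD} it is nonnegative, and for every $\lambda>0$ there is a constant $C_\lambda$ such that
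\begin{equation}\label{H1}
0\le H(\bB)-\bD(\bB)\cdot\bB\le\lambda|\bB|+C_\lambda\qquad\text{for all }\bB\in\M.
\end{equation}
By (D2), $\bD(\M)$ contains a ball of fixed radius $c>0$ about almost every value of $E\bu_0$. Therefore
\begin{equation}\label{H2}
H(\bB)-\bB\cdot E\bu_0\ge c|\bB|\qquad\text{for all }\bB\in\M,\text{ a.e. in }\Omega.
\end{equation}

The load $\ell$ is bounded on $V^{d+1}$, because $W^{1,d+1}(\Omega)$ embeds into $\cC(\overline\Omega)$. By (E2) and the Hahn--Banach theorem, there is an $\M$-valued $\bG\in L^{(d+1)/d}(\Omega)$ with
\[
\ell(\bw)=\int_\Omega\bG\cdot E\bw\dd x\qquad\text{for all }\bw\in X_D.
\]
Let $\bG_n$ and $\bef_n$ be the mollifications of $\bG$ and $\bef$ at scale $1/n$. Then $\bG_n\to\bG$ in $L^1(\Omega)$ and $\bef_n\to\bef$ in $L^2(\Omega)$. On each compact subset of $\Omega$ we have $-\diver\bG_n=\bef_n$ for large $n$. Put $\delta_n\coloneqq n^{-1}(1+\|\bG_n\|_2^2)^{-1}$. The approximate problem is to find $\bu_n\in\bu_0+V^2$ and $\bT_n\in L^2(\Omega)$ such that
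\begin{equation}\label{approx}
E\bu_n=\bD(\bT_n)+\delta_n\bT_n,\qquad\int_\Omega(\bT_n-\bG_n)\cdot E\bw\dd x=0\quad\text{for all }\bw\in V^2.
\end{equation}
A Lipschitz, strongly monotone map of a Hilbert space is bijective by the contraction principle, and its inverse is again Lipschitz and strongly monotone. Since $\bD$ is Lipschitz (Lemma~\ref{LD}), this applies first to $\bD+\delta_n\mathrm{Id}$ on $\M$, and then to the resulting equation for $\bu_n-\bu_0$ in $V^2$. Thus~\eqref{approx} has a solution.

\subsection{First a priori estimates}
Let $\bv\in\bu_0+X_D$. Testing~\eqref{approx} with $\bu_n-\bv$ and using Young's inequality, we get
\begin{equation}\label{energy}
\int_\Omega(\bT_n-\bG_n)\cdot(\bD(\bT_n)-E\bv)\dd x+\frac{\delta_n}2\|\bT_n\|_2^2\le\frac{\delta_n}2\|\bG_n\|_2^2\le\frac1n.
\end{equation}
By \eqref{H1} and \eqref{H2}, $\bT_n\cdot(\bD(\bT_n)-E\bu_0)\ge\frac c2|\bT_n|-C$. Hence the choice $\bv=\bu_0$ gives
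\begin{equation}\label{apriori}
\|\bT_n\|_1+\delta_n\|\bT_n\|_2^2\le C.
\end{equation}

\subsection{Uniform interior higher differentiability}
Fix $\eta\in\cC^\infty_c(\Omega)$ with $0\le\eta\le1$. For small $y\in\R^d$ write $\partial^yz\coloneqq z(\cdot+y)-z$, and test~\eqref{approx} with $\partial^{-y}(\eta^2\partial^y\bu_n)$. Since $\bG_n$ is smooth, $\bu_n\in W^{1,2}(\Omega)$ and $|\partial^yE\bu_n|\le C|\partial^y\bT_n|$, we obtain
\[
\delta_n\|\eta\,\partial^y\bT_n\|_2^2\le\int_\Omega\eta^2\,\partial^y\bT_n\cdot\partial^yE\bu_n\dd x\le C(n,\eta)\,|y|\,\big(\|\eta\,\partial^y\bT_n\|_2+|y|\big).
\]
Thus $\bT_n\in W^{1,2}_{loc}(\Omega)$, and $\bu_n\in W^{2,2}_{loc}(\Omega)$ by (E1).

To obtain a bound independent of $n$, put $Q_n\coloneqq\cA(\bT_n)\partial_k\bT_n\cdot\partial_k\bT_n$. By \eqref{mono} and \eqref{coco},
\begin{equation}\label{Q}
h(|\bT_n|)|\nabla\bT_n|^2+(1+|\bT_n|)\,|\nabla\bD(\bT_n)|^2\le CQ_n.
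\end{equation}
For $\bv\in W^{2,2}_{loc}(\Omega)$ we have the identity
\[
\int_\Omega\eta^2\partial_k\bT_n\cdot\partial_kE\bv\dd x=\int_\Omega\eta^2\diver\bT_n\cdot\triangle\bv+\bT_n\cdot\big(\nabla(\eta^2)\otimes\triangle\bv-\partial_k(\eta^2)\,\partial_kE\bv\big)\dd x.
\]
It follows for smooth $\bv$ by two integrations by parts, and in general by density. Take $\bv=\bu_n$, with $n$ so large that $-\diver\bT_n=\bef_n$ on $\spt\eta$. The left-hand side is then $I\coloneqq\int_\Omega\eta^2(Q_n+\delta_n|\nabla\bT_n|^2)\dd x$. Since $|\triangle\bu_n|\le C|\nabla E\bu_n|$ by (E1), the Cauchy--Schwarz inequality and~\eqref{Q} give
\begin{align*}
I&\le C(\eta)\int_\Omega\eta\,(|\bef_n|+|\bT_n|)\big(|\nabla\bD(\bT_n)|+\delta_n|\nabla\bT_n|\big)\dd x\\
&\le C(\eta)\,I^{1/2}\bigg(\int_\Omega(|\bef_n|+|\bT_n|)^2\Big(\frac1{1+|\bT_n|}+\delta_n\Big)\dd x\bigg)^{1/2}.
\end{align*}
The last integral is bounded by (D1) and~\eqref{apriori}. Consequently,
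\begin{equation}\label{Qbound}
(Q_n)\text{ is bounded in }L^1_{loc}(\Omega).
\end{equation}

\subsection{Limit $n\to\infty$}
By~\eqref{apriori}, $\delta_n\bT_n\to0$ in $L^2(\Omega)$, so $\bu_n-\bu_0$ is bounded in $V^2$. By \eqref{Q} and \eqref{Qbound}, $\bD(\bT_n)$ is bounded in $W^{1,2}_{loc}(\Omega)$. Using Rellich's theorem, we pass to a subsequence such that $\bu_n-\bu_0\rightharpoonup\bu-\bu_0$ in $V^2$ and $\bD(\bT_n)\to E\bu$ almost everywhere.

By Fatou's lemma, $(\bT_n(x))$ has a finite accumulation point for almost every $x$. At such a point $E\bu(x)\in\bD(\M)$. Since $\bD^{-1}$ is continuous on $\bD(\M)$ by Lemma~\ref{LD}, we conclude that
\begin{equation}\label{ae}
\bT_n\to\bT\coloneqq\bD^{-1}(E\bu)\qquad\text{a.e. in }\Omega.
\end{equation}
In particular $\bu\in\bu_0+X_D$, and $\bT\in L^1(\Omega)$ by Fatou's lemma.

Passing to a further subsequence, we define the measure $\bT^s$ by
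\[
\bR_n\coloneqq\bT_n-\bT,\qquad\bR_n\dd x\rightharpoonup^*\bT^s\quad\text{in }\mathcal M(\overline\Omega).
\]
That it is singular will be seen in Subsection~\ref{Sid}. The part of the load that $\bT$ does not balance is
\[
L(\bw)\coloneqq\ell(\bw)-\int_\Omega\bT\cdot E\bw\dd x=\int_\Omega(\bG-\bT)\cdot E\bw\dd x,\qquad\bw\in X_D.
\]
Dominated convergence, and the limit in~\eqref{approx}, give respectively
\begin{gather}
L(\bw_j)\to0\quad\text{whenever }E\bw_j\to0\text{ boundedly and a.e.},\label{Lcont}\\
L(\bw)=\langle\bT^s,E\bw\rangle\quad\text{for all }\bw\in\cC^1_{\Gamma_D}(\overline\Omega).\label{LT}
\end{gather}

\subsection{Derivation of~\eqref{weak}}\label{Sint}
We first show that
\begin{equation}\label{interior}
L(\bw)=0\qquad\text{for all }\bw\in\cC_c^\infty(\Omega).
\end{equation}

Assume~\eqref{BF}. Then $q\ge1$ by~\eqref{mono}, and $(1+|\bT_n|)^{-q}|\nabla\bT_n|^2\le CQ_n$. If $d\ge3$, it follows that $(1+|\bT_n|)^{1-q/2}$ is bounded in $W^{1,2}_{loc}(\Omega)$. By Sobolev's inequality, $\bT_n$ is bounded in $L^p_{loc}(\Omega)$ for $p=d(2-q)/(d-2)>1$. If $d=2$, then $\log(1+|\bT_n|)$ is bounded in $W^{1,2}_{loc}(\Omega)$, and Trudinger's inequality bounds $\bT_n$ in $L^p_{loc}(\Omega)$ for all $p<\infty$. In both cases~\eqref{ae} yields the integrability stated in (iv), and $\bR_n\to0$ in $L^1_{loc}(\Omega)$. Hence $|\bT^s|(\Omega)=0$, and \eqref{interior} follows from~\eqref{LT}.

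Assume now~\eqref{U}. For $k\ge1$ choose a smooth nonincreasing function $\tau_k$, equal to $1$ on $[0,k]$ and to $0$ on $[2k,\infty)$, with $|\tau_k'|\le2/k$. Define the truncation
\[
\Phi_k(\bB)\coloneqq\tau_k(|\bB|)\bB+\gamma_k(|\bB|)\bD(\bB),\qquad\gamma_k(s)\coloneqq-\int_0^s\tau_k'(r)g(r)\dd r.
\]
Here $0\le\gamma_k\le Ck$, and $\gamma_k=0$ on $[0,k]$. So $\Phi_k$ is a bounded Lipschitz map of class $\cC^1$, it is the identity for $|\bB|\le k$, and $|\Phi_k(\bB)|\le C|\bB|$ uniformly in $k$. Wherever $-\diver\bT_n=\bef_n$, the chain rule gives
\[
\diver\Phi_k(\bT_n)+\tau_k(|\bT_n|)\bef_n=\tau_k'(|\bT_n|)\big(\bT_n-g(|\bT_n|)\bD(\bT_n)\big)^T\nabla|\bT_n|+\gamma_k(|\bT_n|)\diver\bD(\bT_n).
\]
The right-hand side vanishes where $|\bT_n|<k$. Elsewhere, by \eqref{U} and \eqref{Q}, its two terms are bounded by $Ck^{-1}(k^3Q_n)^{1/2}$ and $Ck(Q_n/k)^{1/2}$. Both bounds equal $C(kQ_n)^{1/2}$. For $\bw\in\cC_c^\infty(\Omega)$ and large $n$, we therefore obtain from~\eqref{Qbound} that
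\[
\bigg|\int_\Omega\Phi_k(\bT_n)\cdot E\bw-\tau_k(|\bT_n|)\,\bef_n\cdot\bw\dd x\bigg|\le C(\bw)\,\big(k\,|\{|\bT_n|\ge k\}|\big)^{1/2}.
\]
By~\eqref{ae}, $\limsup_n|\{|\bT_n|\ge k\}|\le|\{|\bT|\ge k\}|$, and the same inequality holds with $\bT,\bef$ in place of $\bT_n,\bef_n$. Now let $k\to\infty$. Since $\bT\in L^1(\Omega)$, the left-hand side tends to $|L(\bw)|$ and the right-hand side to zero. This proves~\eqref{interior}.

By mollification and~\eqref{Lcont}, the identity~\eqref{interior} extends to all compactly supported $\bw\in X$. Suppose that $\bw\in X_D$ vanishes on $\Gamma_N$, and hence on all of $\partial\Omega$. With the cut-off functions of Lemma~\ref{Lcut} for $\Gamma=\partial\Omega$, we get $L(\bw)=L(\zeta_j\bw)\to0$. Thus $L(\bw)$ depends only on the restriction of $\bw$ to $\Gamma_N$. As $|L(\bw)|\le C\|E\bw\|_\infty$, the formula
\[
\langle\tilde\bg,\bw\rangle\coloneqq L(\bw)
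\]
defines an element of $\cC^1_0(\Gamma_N)^*$. Now \eqref{weak} is the definition of $L$, and (iii) is~\eqref{LT}.

\subsection{The defect inequality}
The remaining assertions rest on the following lemma.

\begin{Lemma}
For every $\bw\in X_D$,
\begin{equation}\label{defect}
\limsup_{n\to\infty}\int_\Omega H(\bR_n)-\bR_n\cdot E(\bu-\bw)\dd x\le L(\bw).
\end{equation}
\end{Lemma}

\begin{proof}
For $\bv=\bu-\bw$, the estimate~\eqref{energy} gives
\[
\int_\Omega\bR_n\cdot(\bD(\bT_n)-E\bv)\dd x\le\int_\Omega(\bG_n-\bT)\cdot(\bD(\bT_n)-E\bv)\dd x+\frac1n,
\]
and the right-hand side tends to $L(\bw)$. It remains to replace $\bR_n\cdot\bD(\bT_n)$ by $H(\bR_n)$. Their difference tends to zero almost everywhere. By~\eqref{H1}, for every $\lambda>0$,
\[
0\le H(\bR_n)-\bR_n\cdot\bD(\bT_n)\le\lambda|\bT_n|+C_\lambda+2C_2|\bT|.
\]
In view of~\eqref{apriori}, the difference is equi-integrable. By Vitali's theorem it tends to zero in $L^1(\Omega)$.
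\end{proof}

Our first test function is $\bw=\bu-\bv$, with $\bv$ as in~\eqref{VI}. The integrand in~\eqref{defect} is then nonnegative by the definition of $H$. Hence $L(\bu-\bv)\ge0$. This is~\eqref{VI}, and (i) is proved.

\subsection{Identification of $\bT^s$}\label{Sid}
The second test function is $\bw_j\coloneqq\zeta_j(\bu-\bu_0)$, with $\zeta_j$ from Lemma~\ref{Lcut} for $\Gamma=\Gamma_D$. By that lemma, $E\bw_j\to0$ boundedly and a.e., and $E(\bu-\bw_j)$ differs from $(1-\zeta_j)E\bu+\zeta_jE\bu_0$ by at most $C/j$. Since $\bB\cdot E\bu\le H(\bB)$, the inequality~\eqref{H2} yields
\begin{equation}\label{safe}
H(\bB)-\bB\cdot E(\bu-\bw_j)\ge(c\,\zeta_j-C/j)|\bB|\qquad\text{for all }\bB\in\M,\text{ a.e. in }\Omega.
\end{equation}
From \eqref{lsc}, \eqref{defect}, \eqref{apriori} and \eqref{Lcont} we conclude that
\[
c\,|\bT^s|(\overline{\Gamma_D})\le c\liminf_{n\to\infty}\int_\Omega\zeta_j|\bR_n|\dd x\le L(\bw_j)+\frac Cj\to0\qquad\text{as }j\to\infty.
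\]
Thus $|\bT^s|(\overline{\Gamma_D})=0$, and so $\bT^s\in\mathcal M(\Omega\cup\overline{\Gamma_N})$. Under~\eqref{BF} we also know that $|\bT^s|(\Omega)=0$. In that case $\bT^s$ is singular, and (iv) is proved.

Assume now~\eqref{U}. By Lemma~\ref{LD}, $H=\alpha|\cdot|$ and $|\bD|<\alpha$ for some $\alpha>0$. Let $P_t$ be the mollifier of Lemma~\ref{Lmol}, and put $\bs\coloneqq\bT^s/|\bT^s|$. Let $\varphi\coloneqq\min\{1,\dist(\cdot,\Gamma_D)\}$, with $\varphi=1$ if $\Gamma_D=\emptyset$. The third test function is $\bw=\varphi\,(\bu-P_t\bu)$. By Lemma~\ref{Lmol},
\[
E(\bu-\bw)=(1-\varphi)E\bu+\varphi P_tE\bu+o(1)\qquad\text{in }L^\infty(\Omega)\text{ as }t\to0,
\]
and $L(\bw)\to0$ by~\eqref{Lcont}. The integrand in~\eqref{defect} is at least $\varphi\,(\alpha|\bR_n|-\bR_n\cdot P_tE\bu)-o(1)|\bR_n|$. The function $P_tE\bu$ is continuous on $\overline\Omega$ and bounded by $\alpha$. Hence, by~\eqref{lsc},
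\[
\int_{\overline\Omega}\varphi\,|P_tE\bu-\alpha\bs|^2\dd|\bT^s|\le2\alpha\int_{\overline\Omega}\varphi\,(\alpha-\bs\cdot P_tE\bu)\dd|\bT^s|\le2\alpha L(\bw)+o(1)\to0.
\]
Since $\varphi>0$ outside the $|\bT^s|$-null set $\overline{\Gamma_D}$, it follows that
\begin{equation}\label{inmeasure}
P_tE\bu\to\alpha\bs\qquad\text{in $|\bT^s|$-measure on }\overline\Omega.
\end{equation}

Let $\psi\ge0$ be a bounded Borel function on $\M$ that tends to zero at infinity. As $\alpha-|\bD|$ is continuous and positive, for each $\lambda>0$ we have $\psi\le\lambda+C(\lambda)(\alpha-|\bD|)$. Averaging gives $P_t(\psi(\bT))\le\lambda+C(\lambda)(\alpha-|P_tE\bu|)$, so~\eqref{inmeasure} implies
\begin{equation}\label{psi}
P_t(\psi(\bT))\to0\qquad\text{in $|\bT^s|$-measure on }\overline\Omega.
\end{equation}
For $\psi(\bB)=(1+|\bB|)^{-1}$, Jensen's inequality gives
\[
P_t(\psi(\bT))\ge(1+P_t|\bT|)^{-1}\ge(1+CM(|\bT|))^{-1}.
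\]
Therefore $|\bT^s|$ is concentrated on $\{M(|\bT|)=\infty\}$. This set is Lebesgue-null, so $\bT^s$ is singular.

By Lemma~\ref{LD} we may also take $\psi(\bB)=\big|\bD(\bB)-\alpha\bB/|\bB|\big|$. Then \eqref{inmeasure} and \eqref{psi} show that both $P_tE\bu/|P_tE\bu|$ and $P_t(\bT/|\bT|)$ tend to $\bs$ in $|\bT^s|$-measure. On any given compact subset of $\Omega$, the operator $P_t$ can be chosen to be the standard mollification. Since all functions in~\eqref{polar} are bounded by $1$ and $|\bT^s|$ is finite, \eqref{polar} follows. This proves~(v).

\subsection{Minimality}
Let $\cA$ be symmetric and $\bu_0\in\cC^1(\overline\Omega)$. By~\eqref{H1}, $\frac{\rm d}{{\rm d}s}F(s\bB)=\bD(s\bB)\cdot\bB\to H(\bB)$ as $s\to\infty$, so $F_\infty=H$. By~\eqref{LT}, $\bT+\bT^s\in\mathcal S^m$. The fourth test function is $\bw=\bu-\bu_0$, for which \eqref{defect} and \eqref{lsc} give
\begin{equation}\label{upper}
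\mathcal F_\infty(\bT^s)-\langle\bT^s,E\bu_0\rangle\le\int_\Omega(\bG-\bT)\cdot E(\bu-\bu_0)\dd x.
\end{equation}

Every $\bW\in\mathcal S^m$ satisfies the opposite inequality. To see this, put
\[
\bz\coloneqq P_t\big((1-\zeta_j)(\bu-\bu_0)\big)=P_t(\bu-\bw_j-\bu_0).
\]
This function is smooth on $\overline\Omega$, and it vanishes near $\overline{\Gamma_D}$ for small $t$. Since $E\bu_0$ is continuous, $E\bz+E\bu_0=P_tE(\bu-\bw_j)+o(1)$ uniformly as $t\to0$. Averaging~\eqref{safe}, we find $\bB\cdot(E\bz+E\bu_0)\le H(\bB)+(C/j+o(1))|\bB|$ everywhere on $\overline\Omega$. Hence
\[
\int_\Omega(\bG-\bW^r)\cdot E\bz\dd x=\langle\bW^s,E\bz\rangle\le\mathcal F_\infty(\bW^s)-\langle\bW^s,E\bu_0\rangle+\Big(\frac Cj+o(1)\Big)|\bW^s|(\overline\Omega).
\]
As first $t\to0$ and then $j\to\infty$, the left-hand side tends to $\int_\Omega(\bG-\bW^r)\cdot E(\bu-\bu_0)\dd x$. Combining the result with~\eqref{upper} and using $E\bu=F'(\bT)$, we arrive at
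\[
\mathcal J(\bW)-\mathcal J(\bT+\bT^s)\ge\int_\Omega F(\bW^r)-F(\bT)-F'(\bT)\cdot(\bW^r-\bT)\dd x\ge0.
\]
If $\bW$ is also a minimizer, strict convexity forces $\bW^r=\bT$. Then $\langle\bW^s,E\bw\rangle=L(\bw)=\langle\tilde\bg,\bw\rangle$ for all $\bw\in\cC^1_{\Gamma_D}(\overline\Omega)$. This proves (vi) and completes the proof of Theorem~\ref{main}.\qed

\appendix

\section{Tools}\label{SA}

\begin{Lemma}\label{LD}
Assume \eqref{growth}, \eqref{mono} and \eqref{sym}. Then $\bD$ is a Lipschitz homeomorphism onto an open set, $H\ge0$, the estimate~\eqref{H1} holds, and
\begin{equation}\label{coco}
(1+|\bT|)\,|\cA(\bT)\bB|^2\le4C_2\,\cA(\bT)\bB\cdot\bB\qquad\text{for all }\bT,\bB\in\M.
\end{equation}
If also \eqref{U} holds, then there is an $\alpha>0$ such that $H=\alpha|\cdot|$, $|\bD|<\alpha$, and $\bD(\bB)-\alpha\bB/|\bB|\to0$ as $|\bB|\to\infty$.
\end{Lemma}

\begin{proof}
By \eqref{mono} and \eqref{sym}, both $|\cA^s\bB|^2$ and $|(\cA-\cA^s)\bB|^2$ are at most $C_2(1+|\bT|)^{-1}\cA\bB\cdot\bB$. This gives~\eqref{coco}, so $\cA$ is bounded. The map $\bD$ is injective and has an invertible derivative, so it is a homeomorphism onto an open set.

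Given $\lambda>0$, choose a finite $\lambda$-net $\bD(\bY_1),\dots,\bD(\bY_m)$ of the bounded set $\bD(\M)$. By monotonicity, $\bD(\bB)\cdot\bB\ge\bD(\bY_i)\cdot\bB-2C_2|\bY_i|$ for each $i$. Taking the maximum over $i$ gives~\eqref{H1}. In particular $H(\bB)=\lim_{s\to\infty}\bD(s\bB)\cdot\bB$, which is nonnegative by~\eqref{growth}.

Let $|\bB|=1$. Then $\int_0^sh\le(\bD(s\bB)-\bD(0))\cdot\bB\le2C_2$, and hence $sh(s)\le2\int_{s/2}^sh\to0$ as $s\to\infty$. So~\eqref{U} implies $s^{-1}g(s)\,\bD(s\bB)\cdot\bB\to1$. It follows that $H(\bB)=\lim_{s\to\infty}s/g(s)\eqqcolon\alpha$, independently of $\bB$. Thus $|\bD|\le\alpha$, and the inequality is strict because $\bD(\M)$ is open. Finally, for general $\bB\neq0$,
\[
\Big|\bD(\bB)-\alpha\frac{\bB}{|\bB|}\Big|^2\le2\alpha\,\frac{H(\bB)-\bD(\bB)\cdot\bB}{|\bB|},
\]
which tends to zero as $|\bB|\to\infty$ by~\eqref{H1}.
\end{proof}

\begin{Lemma}[Mollification up to the boundary]\label{Lmol}
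There are a smooth vector field $e$ and a number $t_0\in(0,\frac12]$ such that
\begin{equation}\label{cone}
x+t(e(x)+y)\in\Omega\qquad\text{for }x\in\overline\Omega,\ |y|\le3,\ 0<t\le t_0.
\end{equation}
The field may be chosen to vanish on a given compact subset of $\Omega$. For $z\in L^1(\Omega)$, the function $P_tz(x)\coloneqq z^t(x+te(x))$ is smooth on $\overline\Omega$, and $|P_tz|\le CM(|z|)$. As $t\to0$, $P_tz\to z$ almost everywhere, and uniformly if $z\in\cC(\overline\Omega)$. If $\bw\in X$, then $EP_t\bw-P_tE\bw\to0$ uniformly.
\end{Lemma}

\begin{proof}
Since $\Omega$ is Lipschitz, $\overline\Omega$ is covered by finitely many open sets on each of which~\eqref{cone} holds with a constant vector $e_i$. We may arrange that the given compact set meets only one of them, and that $e_i=0$ there. Put $e=\sum_i\varphi_ie_i$, where $(\varphi_i)$ is a subordinate partition of unity. The point in~\eqref{cone} is reached from $x$ by taking the steps $t\varphi_i(x)(e_i+y)$ one after another. For small $t$, every nonzero step ends in $\Omega$, which proves~\eqref{cone}.

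The value $P_tz(x)$ is an average of $z$ over $\Omega\cap B_{Ct}(x)$ with a weight bounded by $Ct^{-d}$. This gives the maximal bound and both convergence statements. By the chain rule and H\"older's inequality,
\[
|EP_t\bw-P_tE\bw|\le Ct\,|P_t\nabla\bw|\le Ct^{1/2}\|\nabla\bw\|_{2d}.\qedhere
\]
\end{proof}

\begin{Lemma}[Cut-off]\label{Lcut}
Let $\Gamma\subset\partial\Omega$. There are Lipschitz functions $\zeta_j\colon\overline\Omega\to[0,1]$, equal to $1$ near $\overline\Gamma$ and tending to zero pointwise in $\Omega$, such that
\[
\|E(\zeta_j\bw)-\zeta_jE\bw\|_\infty\le C(\bw)/j\qquad\text{for every }\bw\in X\text{ that vanishes on }\Gamma.
\]
\end{Lemma}

\begin{proof}
We first prove the classical fact that every $\bw\in X$ is log-Lipschitz. For $x\in\overline\Omega$ and $b\in\R^d$ with $|b-e(x)|\le2$, put
\[
\theta(t)\coloneqq\bw^t(x+tb)=\int\bw(x+t(b+y))\,\omega(y)\dd y,\qquad0<t\le t_0.
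\]
By~\eqref{cone}, only points of $\Omega$ occur in the integral. Differentiate twice in $t$, express $\nabla^2\bw$ through $\nabla E\bw$ by (E1), and integrate by parts once in $y$. This gives $|\theta''(t)|\le C\|E\bw\|_\infty/t$, first for smooth $\bw$ and then, by mollification, in general. Moreover, $|\theta'(t_0)|\le C\|\nabla\bw\|_1$ and $\theta(0+)=\bw(x)$. Two integrations yield
\[
|\bw^t(x+tb)-\bw(x)|\le C(\bw)\,t\log(1/t).
\]
Let $x'\in\overline\Omega$, with $t\coloneqq|x-x'|$ small and positive. Then $x'+te(x')=x+tb$ for some $b$ with $|b-e(x)|\le2$. Applying the last estimate at both $x$ and $x'$, we get $|\bw(x)-\bw(x')|\le C(\bw)\,t\log(1/t)$.

If $\Gamma=\emptyset$, take $\zeta_j=0$. Otherwise put $\rho\coloneqq\dist(\cdot,\Gamma)$, $R\coloneqq3\diam\Omega$ and
\[
\zeta_j\coloneqq\min\Big\{1,\frac1j\log\log\frac R\rho\Big\}.
\]
Then $|\nabla\zeta_j|\le(j\rho\log(R/\rho))^{-1}$. If $\bw$ vanishes on $\Gamma$, the first part gives $|\bw|\le C(\bw)\,\rho\log(R/\rho)$ in $\Omega$. Hence $|E(\zeta_j\bw)-\zeta_jE\bw|\le|\nabla\zeta_j||\bw|\le C(\bw)/j$.
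\end{proof}

\section{An example concerning the support of $\bT^s$}\label{SB}
We show that, for either choice of $E$, the closed support of $\bT^s$ can contain a point where $M(|\bT|)$ is finite. Let $d=N=3$, and take the law~\eqref{model} with $a=4$.

Choose a smooth nonincreasing function $\phi$ with $\phi=2^{-1/2}$ on $[1,2]$, $\phi=0$ on $[4,\infty)$ and $|\phi'|\le\frac12$. For $r=|x|\ge1$ put $\bU(x)\coloneqq\phi(r)x/r$. The matrix $\nabla\bU$ is symmetric, and $|\nabla\bU|^2=\phi'^2+2\phi^2/r^2$. This equals $r^{-2}$ for $r\le2$ and is at most $\frac12$ for $r\ge2$. So $\bY\coloneqq\bD^{-1}(\nabla\bU)$ is smooth for $r>1$. For $1<r<2$ we have
\[
\bY=(1-r^{-4})^{-1/4}\nabla\bU,\qquad\bY x=0,\qquad\diver\bY=(1-r^{-4})^{-1/4}\triangle\bU.
\]
In particular, $\bY$ and $\diver\bY$ are square integrable.

For $j\ge1$ let $r_j\coloneqq2^{-j}/20$ and $p_j\coloneqq(2^{-j},0,-r_j/2)$. The balls $B_{4r_j}(p_j)$ are disjoint. Define
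\[
\Omega\coloneqq\big((-1,1)^2\times(0,1)\big)\setminus\bigcup_j\overline{B_{r_j}(p_j)},\qquad
\bu\coloneqq\sum_jr_j\bU\Big(\frac{\cdot-p_j}{r_j}\Big),\qquad
\bT\coloneqq\sum_j\bY\Big(\frac{\cdot-p_j}{r_j}\Big),
\]
and let $\Gamma_N=\partial\Omega$. The bottom of $\Omega$ is a graph with Lipschitz constant $\sqrt3$, consisting of a flat part and spherical caps $\Sigma_j$. We have $E\bu=\bD(\bT)$, and $\bef\coloneqq-\diver\bT$ satisfies $\|\bef\|_2^2\le C\sum_jr_j<\infty$. The traction $\bT\bn$ vanishes on the caps and is integrable on the flat part. Since $\int_{B_r(0)}|\bT|\dd x\le Cr^3$, we have $M(|\bT|)(0)<\infty$.

Let $\mu$ be a measure on $\bigcup_j\Sigma_j$ whose surface density on each cap is smooth, nonnegative, compactly supported and not identically zero. On the caps $\nabla\bu=2^{-1/2}(\mathrm{Id}-\bn\otimes\bn)$. Tangential integration by parts therefore gives a function $\tilde\bg$, smooth on each cap and zero elsewhere, such that
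\[
\int\nabla\bu\cdot E\bw\dd\mu=\int_{\partial\Omega}\tilde\bg\cdot\bw\dd S\qquad\text{for all }\bw\in\cC^1(\overline\Omega).
\]
We take the densities so small that $\mu$ is finite and $\tilde\bg\in L^1(\partial\Omega)$. With $\bg\coloneqq\bT\bn+\tilde\bg$, both (D3) and~\eqref{weak} hold, and~\eqref{weak} extends to $\bw\in X$ by Lemma~\ref{Lmol}. If $\bv\in X$ and $|E\bv|\le1$, then
\[
\int_{\partial\Omega}\tilde\bg\cdot\bv\dd S=\lim_{t\to0}\int\nabla\bu\cdot EP_t\bv\dd\mu\le\mu(\partial\Omega)=\int_{\partial\Omega}\tilde\bg\cdot\bu\dd S,
\]
which gives~\eqref{VI}. By Section~\ref{S3}, $(\bu,\bT,\tilde\bg)$ is the solution for these data.

Finally, $\int_{\Sigma_j}\tilde\bg\cdot\bu\dd S=\mu(\Sigma_j)>0$, so $\tilde\bg$ does not vanish identically on any cap. The closed support of any measure satisfying (iii), with either sign, thus meets every $\Sigma_j$. It therefore contains the origin, where $M(|\bT|)$ is finite.

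\end{document}
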